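# Birational Mori fiber structures of the remaining $\mathbb Q$-Fano 3-fold weighted complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among the 85 families of anticanonically embedded $\mathbb Q$-Fano 3-fold weighted complete intersections of codimension 2, there are 60 whose general members are linked to a weighted hypersurface. Birational birigidity was known for 35 of them. We prove it for general members of the other 25, and for every quasismooth member of 15 of these. We also show that five of the 60 families have quasismooth members with at least three birational Mori fiber structures.

## 1. Introduction

Quasismooth anticanonically embedded $\mathbb Q$-Fano 3-fold weighted complete intersections of codimension 2 form 85 families, numbered as in [IF]. Okada [O1] divided them into three sets. General members of the 19 families in $I_{br}$ are birationally rigid (see also [IP, AZ, O4]). General members of the 6 families in $I_{dP}$ are birational to del Pezzo fibrations. This paper concerns the set $I_F$ of the other 60 families.

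A $\mathbb Q$-Fano 3-fold is *birationally birigid* if its birational class contains exactly two Mori fiber spaces. It is *birationally solid* if its birational class contains no Mori fiber space over a positive-dimensional base. Our starting point is the following result.

**Theorem 1.1** ([O1, Theorem 1.3]). *Let $X$ be a quasismooth member of family No. $i\in I_F\setminus\{3\}$ satisfying the generality assumption [O1, Condition 3.1]. There is a $\mathbb Q$-Fano weighted hypersurface $X'\not\cong X$, birational to $X$, such that every maximal singularity on $X$ is untwisted by a Sarkisov link to $X$ or to $X'$.*

The hypersurface $X'$ has one non-quotient singular point $\mathsf p'$, and progress has depended on its type. Corti and Mella [CM] proved birigidity of general members of family No. 3. Okada proved it for all quasismooth members of the 14 families of type $cAx/2$ or $cAx/4$ [O2]. He then proved it for general members of 20 more families, of type $cA/n$ or $cD/3$ [O3].

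This leaves the 25 families in $J=J_1\cup J_2$, where
$$J_1=\{40,43,54,56,58,65,66,67,68,72,73,79,80,81,83\},$$
$$J_2=\{15,25,27,32,34,35,39,46,53,70\}.$$
For their general members, $\mathsf p'$ is of type $cD$, $cE$, $cD/2$ or $cE/2$. For $i\in J_1$, Condition 3.1 of [O1] asks only for quasismoothness.

**Theorem 1.2.** *Let $X$ be any quasismooth member of family No. $i\in J_1$, or a general member of family No. $i\in J_2$. Then $X$ is birationally birigid: $X$ and $X'$ are the only Mori fiber spaces birational to $X$.*

**Corollary 1.3.** *A general member of each of the 60 families in $I_F$ is birationally birigid, and in particular not rational. A general member of one of the 85 families is birationally solid if and only if the family is not in $I_{dP}$.*

The main theorem of [O2] and Theorem 1.2 suggest that every quasismooth member of every family in $I_F$ might be birigid. This is false.

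**Theorem 1.4.** *Each of the families No. $6,16,18,26,44$ in $I_F$ has quasismooth members with at least three birational Mori fiber structures. The third is a Pfaffian $\mathbb Q$-Fano 3-fold of codimension 3.*

We do not decide whether generality can be dropped for $i\in J_2$, nor whether the varieties in Theorem 1.4 are solid.

The papers [O2, O3] rest on the classification of divisorial extractions from $\mathsf p'$. For $cD$ and $cE$ points, part of that classification is unpublished (see [GO, Section 2]). The recent local inequalities of [CCO] serve to exclude such a point altogether, whereas $\mathsf p'$ is a maximal center. We use neither. Instead we prove an analogue of Kawamata's lemma for quotient singularities: non-canonicity at $\mathsf p'$ is detected by one or two explicit weighted blowups.

## 2. Preliminaries and the structure of proof

### 2.1. Notation and convention

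We work over $\mathbb C$. A $\mathbb Q$-Fano variety is terminal, $\mathbb Q$-factorial and of Picard number one. We write $\mathsf p_\xi$ for the vertex of a coordinate $\xi$, and $m\in f$ if the monomial $m$ occurs in $f$. Nonzero coefficients are often suppressed.

A movable linear system $\mathcal H\subset|-nK_V|$ has *degree* $n$. We write $D,D_1,D_2$ for $\frac1n$ times general members. We use three standard facts.

* **(K)** [K] Let $\mathsf q\in V$ be a terminal point of type $\frac1s(1,k,s-k)$. The exceptional divisor $F$ of the Kawamata blowup is the only divisor over $\mathsf q$ of discrepancy $1/s$, and $F^3=s^2/k(s-k)$. If $\operatorname{ord}_FD\le1/s$, then $(V,D)$ is canonical near $\mathsf q$.
* **(C)** [C2, Section 3] Suppose that a nonsingular point $\mathsf q$ is a non-canonical center of $(V,\frac1n\mathcal H)$. Then $\operatorname{mult}_{\mathsf q}D>1$ and $\operatorname{mult}_{\mathsf q}(D_1\cdot D_2)>4$. Moreover, $(S,D|_S)$ is not log canonical at $\mathsf q$ for any smooth surface germ $S\ni\mathsf q$.
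* **(I)** Let $\mathsf q$ be a point of a weighted projective variety $T$ with trivial stabilizer. Suppose that some polynomials of degree at most $l$ vanish at $\mathsf q$ and have finitely many common zeros on $T$. Then $\operatorname{mult}_{\mathsf q}\Gamma\le l\deg\Gamma$ for every curve $\Gamma\subset T$.

### 2.2. Standard defining equations

A quasismooth member $X$ of family No. $i\in J$ can be written as
$$vt+G_1=vu+G_2=0\quad\text{in }\mathbb P(1_x,\alpha_y,\beta_z,a_t,c_u,r_v),\tag{1}$$
with $G_1,G_2\in\mathbb C[x,y,z,t,u]$. Here $r=\alpha+\beta$ and $b:=c-a>0$, and the equations have degrees $d_1=r+a$ and $d_2=r+c$. The numbers are listed in Table 1. We put
$$F'=wG_1(x,y,z,t,tw)-G_2(x,y,z,t,tw),\qquad X'=(F'=0)\subset\mathbb P(1,\alpha,\beta,a,b_w),$$
and $\mathsf p'=\mathsf p_w$.

Let $Y\to X$ be the Kawamata blowup at $\mathsf p_v$, with exceptional divisor $E$. Let $\varphi'\colon Y'\to X'$ be the weighted blowup at $\mathsf p'$ with $\operatorname{wt}(x,y,z,t)=\frac1b(1,\alpha,\beta,c)$, with exceptional divisor $E'$.

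**Proposition 2.1** ([O1, Section 4.2]). *The map $Y\dashrightarrow Y'$ is a flop and $-K_{Y'}$ is nef. The divisor $E'\sim-aK_Y-E$ is the proper transform of $(t=0)_X$. The variety $X'$ is $\mathbb Q$-Fano and is quasismooth outside $\mathsf p'$.*

This uses only quasismoothness and the shape of (1). Indeed, the coordinate ring of $X$ is factorial, so $(t=u=0)_X$ is a curve. Hence $Y$ and $Y'$ are both small over $(uG_1=tG_2)\subset\mathbb P(1,\alpha,\beta,a,c)$.

It follows that $A:=-K_{X'}$ generates $\operatorname{Cl}(X')$, so the coordinate ring of $X'$ is factorial too.

### 2.3. Structure of the proof

From now until the end of Section 6, $X$ is as in Theorem 1.2.

A movable system $\mathcal H$ on $X'$ is *minimal* if no birational map from $X'$ to $X$ or $X'$ lowers its degree. A divisor $F$ over $X'$ of discrepancy $a_F$ is *tame* if $\operatorname{ord}_F\mathcal H\le na_F$ for every minimal $\mathcal H$ of degree $n$.

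For example, $E'$ is tame. Indeed, if $\mathcal H_{Y'}\sim-nK_{Y'}-\varepsilon E'$ with $\varepsilon>0$, then $\mathcal H$ has degree $n-a\varepsilon$ on $X$.

**Theorem 2.2.** *If $\mathcal H$ is minimal of degree $n$, then $(X',\frac1n\mathcal H)$ is canonical.*

This is the combination of Propositions 4.1, 5.5, 6.1 and 6.2.

*Proof of Theorem 1.2.* Let $V$ be a Mori fiber space birational to $X$, with a very ample system as in the Noether–Fano inequality [C1, Theorem 4.2]. Among all birational maps from $X$ or $X'$ to $V$, choose one for which the transform $\mathcal H$ of this system has the least degree $n$. If the source is $X$, the pair with boundary $\frac1n\mathcal H$ is canonical by Theorem 1.1. If the source is $X'$, it is canonical by Theorem 2.2. In either case the Noether–Fano inequality shows that the map is an isomorphism. ∎

### 2.4. Excluding methods

The first lemma is a variant of the negative-definiteness criterion of [CP] and [O2, Section 2.4].

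**Lemma 2.3.** *Let $\pi\colon W\to V$ be the Kawamata blowup at a point $\mathsf q$ of index $s$, with exceptional divisor $F$. Let $T\ni\mathsf q$ be an irreducible projective surface in $V$. Let $S\not\supset T$ be an effective divisor with $S|_T$ ample and $\operatorname{ord}_FS=1/s$. Assume that $\tilde S\cdot\Gamma\le0$ for every irreducible curve $\Gamma\subset\tilde S\cap\tilde T$.*

*If $D\not\supset T$ is effective and $D|_T\equiv\lambda S|_T$, then $\operatorname{ord}_FD\le\lambda/s$.*

*Proof.* Suppose not. Then $\lambda>0$, and $\Sigma=\tilde S|_{\tilde T}$ is numerically a positive combination of the effective class $\tilde D|_{\tilde T}$ and the nef and big class $\pi^*S|_{\tilde T}$. So $\Sigma$ is big. On a resolution of $\tilde T$, the positive part $P$ of its Zariski decomposition is effective and supported on $\Sigma$. Hence $P^2=P\cdot\Sigma\le0$, a contradiction. ∎

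**Set-up 2.4.** Embed $X'$ as a weighted complete intersection $(f_1=\dots=f_m=0)$. We have $m=1$ except in two places, where we add a coordinate.

Let $\xi$ be a coordinate of degree $s$ with $\mathsf p_\xi\in X'$. Give $\xi$ weight $0$, and give every other coordinate a positive weight congruent to its degree modulo $s$. Write $h^*$ for the lowest weight part of a polynomial $h$.

We assume that the $f_k^*|_{\xi=1}$ generate a prime ideal of height $m$. They then define the exceptional divisor $F$ of the blowup $W\to X'$ with weights $\frac1s\operatorname{wt}$. We also assume that $F$ has discrepancy $1/s$.

Put $B=-K_W$, and put $j=(\deg-\operatorname{wt})/s$ on monomials.

The next lemma is an algebraic form of the two-ray game of [BZ, AZ].

**Lemma 2.5.** *Suppose that the $f_k^*|_{\xi=0}$ form a regular sequence and that at most one coordinate has $j<0$. Then $F$ is tame.*

*Proof.* The element $\xi$ is a nonzerodivisor modulo $I^*=(f_1^*,\dots,f_m^*)$, so $I^*$ is prime. Represent a member of $\mathcal H$ by a polynomial $h$ of the greatest possible weight. Then $h^*\notin I^*$, so $\operatorname{ord}_Fh=\operatorname{wt}(h)/s$.

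If this exceeds $n/s$, every monomial of $h$ has $j<0$. So $h$ is divisible by the coordinate with $j<0$. This cannot hold for all members of a movable system. ∎

## 3. Birational involutions

We keep Set-up 2.4. If $F$ is not tame, there is a minimal system with
$$\mathcal H_W\sim nB-\varepsilon F,\qquad\varepsilon>0.$$
Each of the following two situations is then impossible.

* **(a)** Infinitely many complete curves $\Gamma$ satisfy $B\cdot\Gamma=0$ and $F\cdot\Gamma>0$. They would all lie in the base locus of $\mathcal H_W$.
* **(b)** Some birational involution $\iota$ of $W$ is an isomorphism in codimension one and satisfies $F+\iota_*F\sim_{\mathbb Q}kB$. Here necessarily $k>0$, and $\iota_*\mathcal H$ would have degree $n-k\varepsilon<n$.

The involutions below are the quadratic and elliptic involutions of [CPR] and the invisible ones of [CP] and [O2, Section 7].

**Lemma 3.1.** *Let $\mathsf p_\xi$ be a quotient point of $X'$ of index $s$. Suppose that $\xi^2x_e\in F'$ for some other coordinate $x_e$, and that $d_2\le4s$. Then the exceptional divisor of the Kawamata blowup is tame.*

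*Proof.* After changing $x_e$, we have $F'=\xi^2x_e+\xi f+g$ with $f,g$ free of $\xi$. The Kawamata blowup gives each coordinate other than $\xi$ its degree as weight. These four coordinates define a generically two-to-one morphism $\psi$ from $W$ to a weighted projective 3-space, with $B=\psi^*\mathcal O(1)$.

If $\psi$ contracts a divisor, we are in situation (a). Otherwise its covering involution gives situation (b). ∎

Now suppose that three coordinates $x_0,x_1,x_2$ have $j=0$, that $\deg x_0=1$, and that all other coordinates have $j=1$. Homogenize the equations with respect to $j$, using a new variable $e$. This defines a projective family over $P=\mathbb P(1,\deg x_1,\deg x_2)$, birational to $W$. On it $F=(e=0)$, and $B$ is the pullback of $\mathcal O(1)$.

**Lemma 3.2.** *Suppose that, over a smooth open set $P^\circ\subset P$ with finite complement, this is a flat family $\mathcal C$ of plane cubics with a section $\Theta$ consisting of smooth points of the fibers. Suppose also that $W\dashrightarrow\mathcal C\setminus\Theta$ is an isomorphism in codimension one. Then $F$ is tame.*

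*Proof.* The variety $\mathcal C$ is a local complete intersection and is regular in codimension one, so it is normal. A fiber which is not integral has a component missing $\Theta$. If there are infinitely many such fibers, the argument of (a) applies on $\mathcal C\setminus\Theta$.

Otherwise, shrink $P^\circ$ so that all fibers are integral. Then $(\mathcal C,\Theta)$ is a Weierstrass family, and its inversion $\iota$ is an automorphism of $\mathcal C\setminus\Theta$. The quotient is an $\mathbb A^1$-bundle over $P^\circ$, so its class group is generated by $\mathcal O(1)$. This gives situation (b). ∎

**Corollary 3.3.** *Suppose that the coordinates are $x_0,x_1,x_2,\xi,\eta$, that $F'$ is cubic in $\xi,\eta$, and that $\xi\eta^2\in F'$ and $3\deg\eta>d_2$. Then $F$ is tame.*

*Proof.* Take $\Theta=(e=\xi=0)$. It is a smooth point of every fiber, because $\xi\eta^2\in F'$. The set $\mathcal C\setminus\Theta$ is open in $W$, and its complement consists of finitely many curves and points. ∎

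## 4. Terminal quotient singular points

**Proposition 4.1.** *The Kawamata blowup at each quotient point of $X'$ has tame exceptional divisor. Hence $(X',\frac1n\mathcal H)$ is canonical near these points when $\mathcal H$ is minimal.*

The second assertion follows from the first by (K).

Table 1 lists the indices of the quotient points. They are read off from the weights, using two facts:

* Quasismoothness at a vertex $\mathsf p_\xi\neq\mathsf p'$ forces a monomial $\xi^k$ or $\xi^kx_e$ in $F'$.
* In every monomial of $F'$, the exponent of $w$ exceeds that of $t$ by at most one.

We write $\ell$ for a nonzero linear form in the coordinates of degree 1.

Choose coordinates so that the point is $\mathsf q=\mathsf p_\xi$, of index $s$, and take $\xi^kx_e\in F'$ with $k$ minimal. The other three coordinates are orbifold coordinates at $\mathsf q$, and we give them their degrees modulo $s$ as weights. We give $x_e$ the least weight of a monomial of $F'$ not involving $x_e$. This realizes the Kawamata blowup in Set-up 2.4.

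Let $m_0$ be the least positive residue of $d_2$ modulo $s$. Every monomial of $F'$ has weight congruent to $m_0$.

### 4.1. Most of the points

**Points marked Q.** Lemma 3.1 applies.

**Points marked E.** Corollary 3.3 applies with $\eta=t$. We take $\xi=z$ for No. 58 and No. 81. For No. 53 we take $\xi=y$, after absorbing the terms $y^4\ell$ into $y^3z$.

**Points marked T.** The table gives a monomial of $F'$ which involves neither $\xi$ nor $x_e$. It is present in any choice of coordinates, by quasismoothness at the corresponding vertex. Its weight is $m_0$ or $m_0+s$.

In the second case, all terms of weight $m_0$ not involving $x_e$ are divisible by $\xi^k$. For terms linear in the orbifold coordinates, this holds by the choice of $k$. The only other terms are these:

| No. | $\xi^kx_e$ | other terms of weight $m_0$ |
|---|---|---|
| 54 | $y^3w$ | $y^3\cdot(\text{quadric in }x,t)$ |
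| 67 | $t^3y$ | $t^3\cdot(\text{cubic in }x,w)$ |
| 72 | $t^4z$ | $t^5y\ell$ and $t^7\cdot(\text{quadric in }x,w)$ |

We remove them all by changing $x_e$.

In both cases the listed monomial now occurs in $F'^*$. Only $x_e$ can have $j<0$, so Lemma 2.5 applies.

**Points marked S.** Put $S=(x=0)$ and $T=(w=0)$, except that $T=(y=0)$ for No. 79. The equations of $S$ and $T$ are among the orbifold coordinates, so $\tilde S\cap\tilde T$ contains no curve of $F$.

The curve $\Gamma=S\cap T$ is irreducible. For No. 27, 35 and 39 this holds by generality. For No. 68, 72 and 79 it follows from the respective equations
$$z^3+y(t^2+\cdots),\qquad z^2+t^4z+t^3y^2,\qquad wz^2+t^5+wf(w,t).$$

We have $\tilde S\cdot\tilde\Gamma=\deg\Gamma-\frac1sF\cdot\tilde\Gamma$. If $s=2$, then $\deg\Gamma\le\frac12$ and $F\cdot\tilde\Gamma\ge1$. If $s=3$, then $\deg\Gamma=\frac16$ and $F\cdot\tilde\Gamma\ge\frac12$. So Lemma 2.3 applies.

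### 4.2. The points of index 2 in family No. 43

Here $X'\subset\mathbb P(1_x,3_y,5_z,2_t,2_w)$. After changing $w$, we have $\mathsf q=\mathsf p_t$, $t^5w\in F'$ and
$$F'|_{x=w=0}=\kappa_1tz^2+\kappa_2t^2yz+\kappa_3t^3y^2+y^4.$$

Suppose that $(\kappa_1,\kappa_2)\ne(0,0)$, and take $S=(x=0)$ and $T=(w=0)$. The initial form of $w$ is not divisible by $x$, so $\tilde S\cap\tilde T$ contains no curve of $F$. The curve $S\cap T$ has degree $\frac25$, and each of its components passes through $\mathsf q$. So Lemma 2.3 applies.

Suppose that $\kappa_1=\kappa_2=0$. Then $z^2w\in F'$, and we can write $F'=t^3\zeta+f$, where
$$\zeta=t^2w+\kappa_3y^2+\kappa_4xz+tx(\cdots)$$
and $f$ has weight at least 4 for $\operatorname{wt}(x,y,z,w)=(1,1,1,2)$. We have $(\kappa_3,\kappa_4)\neq(0,0)$, since otherwise $X'$ is not quasismooth at $(x=y=w=t^5+z^2=0)$.

Add $\zeta$ as a coordinate of weight 4. At $t=0$, the two initial forms are $\kappa_3y^2+\kappa_4xz$ and $z^2w+y^4+x(\cdots)$, where the last term is free of $w$. They have no common factor, and no coordinate has $j<0$. So Lemma 2.5 applies.

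### 4.3. The point of index 3 in family No. 58

Here $X'\subset\mathbb P(1_x,3_y,4_z,5_t,2_w)$ and $\mathsf q=\mathsf p_y$. Quasismoothness of $X$ and of $X'\setminus\{\mathsf p'\}$ gives $y^4w,\ z^3w\in F'$ and
$$F'|_{x=w=0}=t^2z+\kappa_1y^3t+\kappa_2y^2z^2.$$
Put $S=(x=0)$ and $T=(w=0)$.

*Case $\kappa_1\kappa_2\neq0$.* The curve $\Gamma=S\cap T$ is irreducible of degree $\frac7{30}$. It is the $z$-axis for the orbifold coordinates $x,w,z$, so $F\cdot\tilde\Gamma=1$. Lemma 2.3 applies.

*Case $\kappa_1=0\ne\kappa_2$.* The initial form of $w$ contains $z^2$, so $\tilde S\cap\tilde T$ contains no curve of $F$. The two components of $S\cap T$ pass through $\mathsf q$ and have degrees $\frac1{15}$ and $\frac16$. Lemma 2.3 applies.

*Case $\kappa_1\ne0=\kappa_2$.* Absorb $y^4w$, $y^4x^2$ and $y^3xz$ into $y^3t$. Then $z^3w\in F'^*$, and Lemma 2.5 applies.

*Case $\kappa_1=\kappa_2=0$.* After changing $w$, we have $F'=y^3\zeta+f$ with $\zeta=yw+\kappa xz$. Here $f$ has weight at least 5 for $\operatorname{wt}(x,z,t,w)=(1,1,2,2)$. Quasismoothness at $(x=w=t=y^4+z^3=0)$ gives $\kappa\ne0$.

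Add $\zeta$ as a coordinate of weight 5. Then $x,w,\zeta$ have $j=0$, and $y,z,t$ have $j=1$. Over a point of $\mathbb P(1,2,5)$ with $(x,w)\ne0$, the homogenized equations define a cubic in the plane
$$(e\zeta=yw+\kappa xz)\subset\mathbb P^3_{e,y,z,t}.$$

The cubic contains the point $\Theta=(e=y=z=0)$. The coefficient of $t^2$ in its equation has the form $z+\kappa'xy+e\,q(x,w)$. This is proportional to the equation of the plane over at most one point of the base. Over all other points, $\Theta$ is a smooth point of the fiber.

The part of $\mathcal C$ not contained in $W$ is $(e=y=0)$. It is the union of $\Theta$ and a curve over $(x=0)$.

Conversely, no divisor of $W$ lies in $(x=w=0)$ or over a point of the base. Indeed, $x$ and $w-\nu x^2$, for $\nu\in\mathbb C$, are prime elements. The functions $\zeta^2/w^5$ and $\zeta/x^5$ are nonconstant on their respective zero divisors, and $w/x^2$ is nonconstant on $F$.

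So Lemma 3.2 applies. This completes the proof of Proposition 4.1. ∎

## 5. The non-quotient singular point

### 5.1. A class of weighted blowups

Consider a normal germ $V=(f=0)\subset\mathbb A^4/\mu_b$ with coordinates $x,y_1,y_2,y_3$. Let $\bar V\to V$ be the blowup with weights $\frac1b(1,c_1,c_2,c_3)$, where $2\le c_1\le c_2\le c_3$. Assume that the lowest weight part $G$ of $f$ is irreducible of degree
$$d=c_1+c_2+c_3-b.$$
Then the exceptional divisor $\bar E=(G=0)\subset\mathbb P(1,c_1,c_2,c_3)$ has discrepancy $1/b$.

Put
$$\Phi=\tau^{-d/b}f(\tau^{1/b}x,\tau^{c_1/b}y_1,\tau^{c_2/b}y_2,\tau^{c_3/b}y_3)=G+\tau G'+\cdots.$$
Then $\bar V$ is the quotient of $U=(\Phi=0)\setminus(x=y_1=y_2=y_3=0)$ by $\mathbb C^*$, acting with weights $(1,c_1,c_2,c_3,-b)$. The divisor $\bar E$ is $(\tau=0)$.

Let $S=(x=0)\subset\bar V$, and set
$$g=G|_{x=0},\qquad C=S\cap\bar E=(g=0),\qquad\delta=S^2\cdot\bar E=\frac d{c_1c_2c_3}.$$
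Let $D$ be an effective $\mathbb Q$-Cartier $\mathbb Q$-divisor on $V$ with $\lambda:=b\operatorname{ord}_{\bar E}D\le1$. Its proper transform satisfies $\bar D|_{\bar E}\equiv\lambda S|_{\bar E}$.

In the next two lemmas, $\mathsf q\in\bar E$ is a point over which $U$ is smooth, and the divisors involved are $\mathbb Q$-Cartier.

**Lemma 5.1.** *Suppose that $\mathsf q$ has trivial stabilizer. Then $\operatorname{mult}_{\mathsf q}\bar D\le1$ in each of the following cases.*

1. *$x(\mathsf q)\neq0$, and either $y_3^2\in G$ or $d\le c_1c_2$.*
2. *$\mathsf q\in C$, the curve $C$ is integral and smooth at $\mathsf q$, and $\delta\le1$.*

*Proof.* We bound $\operatorname{mult}_{\mathsf q}(\bar D\cdot\bar E)$.

In case 1, apply (I) to the polynomials $y_k-\nu_kx^{c_k}$ vanishing at $\mathsf q$. If $y_3^2\in G$, the indices $k=1,2$ suffice, and the bound is $c_2\delta\lambda=2\lambda/c_1\le1$. Otherwise the bound is $c_3\delta\lambda=d\lambda/c_1c_2\le1$.

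In case 2, write $\bar D\cdot\bar E=\gamma C+\Delta$ with $C\not\subset\Delta$. Then $S\cdot\Delta=(\lambda-\gamma)\delta\ge0$. The multiplicity is therefore at most $\gamma+(\lambda-\gamma)\delta\le1$. ∎

**Lemma 5.2.** *Suppose that $C$ is irreducible and that $\mathsf q\in C$ is a terminal quotient point of type $\frac1s(1,k,s-k)$. Then $(\bar V,\bar D)$ is canonical near $\mathsf q$ in each of the following cases.*

* **(A)** *$C$ is quasismooth at $\mathsf q$, and $\delta\le1/s\bar b$, where $\bar b$ is the residue of $b$ modulo $s$.*
* **(B)** *$\mathsf q$ is a vertex at which $G'\neq0$, some monomial of $g$ attains the least Kawamata weight $m$ of a monomial of $G$, and $\delta\le m/sk(s-k)$.*

*Proof.* In (A), the functions $x$, $\tau$ and a parameter on $C$ are orbifold coordinates, of weights $1$, $s-\bar b$ and $\bar b$. Hence $\tilde S\cdot\tilde C=\delta-1/s\bar b$.

In (B), the orbifold coordinates are $x$ and the two $y_k$ vanishing at $\mathsf q$, and $\operatorname{ord}_F\tau=m/s$. The initial form of $\tau$ is not divisible by $x$. So the intersection of the proper transforms of $S$ and $\bar E$ is supported on $\tilde C$. Its intersection number with $\tilde S$ is $\delta-m/sk(s-k)$.

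In both cases, apply Lemma 2.3 with $T=\bar E$, and then (K). ∎

### 5.2. The blowup $Y'\to X'$

For $\varphi'$, we have $d=d_1$. The coordinates $y_1,y_2,y_3$ are $y,z,t$, ordered by their weights $\alpha,\beta,c$. Writing $u$ in place of $t$, we get
$$\Phi=G_1(x,y,z,\tau u,u)-\tau G_2(x,y,z,\tau u,u),\qquad G=G_1(x,y,z,0,u).$$
The polynomial $G$ is irreducible, because $t$ is prime on $X$.

Moreover, $U$ is smooth along $\tau=0$. At a singular point we would have $G=dG=0$ and $u\,\partial_tG_1=G_2$. Setting $t=0$ and $v=-\partial_tG_1$ would give a point of $X$ at which the differential of $vt+G_1$ vanishes.

Table 2 describes $g$ and the quotient points of $Y'$ on $E'$. For $i\in J_1$, the monomials shown without a coefficient are forced by the smoothness of $U$ at the vertices. So is the condition $G'\neq0$ at the points marked B or $*$. For No. 66, smoothness of $U$ at the points of index 2 makes $C$ quasismooth there.

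In every case $C$ is irreducible. It is reduced and smooth away from the quotient points, unless $\kappa=0$ in one of the two rows involving $\kappa$.

At each point marked A or B, the table gives the bound in Lemma 5.2, and this bound is at least $\delta$. At the points marked B, the listed monomial has weight equal to the least positive residue of $d$ modulo $s$, so its weight is minimal.

### 5.3. A second divisor over $\mathsf p'$

In the rows marked $*$ we have $c_3=c_1+c_2$. So $G=y_3P+Q$ with $P,Q\in\mathbb C[x,y_1,y_2]$ and $\deg P=c_3-b$.

If $P=0$, case (B) of Lemma 5.2 applies at the vertex of $y_3$, with $m=d$. If $P\ne0$, there is a second link, as in [O2, Section 3.1].

**Lemma 5.3.** *If $P\ne0$, there is a tame divisor $E'_-$ of discrepancy $1/b$ along which $(x,y_1,y_2,y_3)$ have orders $\frac1b(1,c_1,c_2,c_3-b)$. The roles of $E'$ and $E'_-$ can be interchanged.*

*Proof.* For No. 32, 34, 54, 56, 72 and 73, we have $y_3=z$ and, up to a constant, $F'=z^2+zL+M$. The lowest weight part of $L|_{w=1}$ is a nonzero multiple of $P$. Let $E'_-$ be the image of $E'$ under the automorphism $z\mapsto-z-L$.

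For No. 35 and 58, we have $y_3=t$. Quasismoothness allows us to write (1) as
$$vt+u(t+P)+g_1=vu+g_2=0,$$
with $g_1,g_2$ free of $u$ and $v$. Interchange $u$ and $v$, and replace $t$ by $t+P$. This gives another system (1) for $X$, with the same hypersurface
$$X'=(w^2t(t+P)+wg_1-g_2=0).$$
Let $E'_-$ be the exceptional divisor of the corresponding link. ∎

One more divisor appears for special members of No. 40 and No. 43.

**Lemma 5.4.** *Let $i\in\{40,43\}$ and $\kappa=0$. After a change of $x$, the weights*
$$\operatorname{wt}(x,y_1,y_2,y_3)=\tfrac12(3,1,2,3)$$
*define a blowup $\hat Y\to X'$ whose exceptional divisor $\hat E$ is tame, has discrepancy $\frac12$, and has equation*
$$y_3^2+xy_1^3+y_2^3+y_1h(y_1,y_2,y_3)=0.$$

*Proof.* We have $xy_1^3\in G$. Otherwise $G\in(x,y_3)^2$, and $U$ would be singular at a zero of $G'$ on the line $(x=y_3=0)$.

Replace $x$ by $x+\nu y_1$ so as to remove $y_1^4$ from $f=F'|_{w=1}$. This does not change $\varphi'$. Every monomial of $f$ has even weight at least 10 for the weights $(1,3,4,5)$. The monomials $y_1^2y_2$ and $y_1^4$ are absent. Also $y_2^3\in f$, since $G'\ne0$ at the vertex of $y_2$. This gives the stated equation, and hence the discrepancy.

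For No. 40 we have $(y_1,y_2,y_3)=(t,y,z)$, and the change of $x$ is global. Take $\xi=w$. Only $x$ has $j<0$, and $y^3\in F'^*$. So Lemma 2.5 applies.

For No. 43 we have $(y_1,y_2,y_3)=(y,t,z)$, and $\nu\ne0$ because $y^4\in F'$. In terms of the original $x$, put $\hat y=wx+\nu y$. The blowup has $\operatorname{wt}(x,t,\hat y,z)=\frac12(1,2,3,3)$. So $F'$ is cubic in $w,z$, and it contains $wz^2$. Corollary 3.3 applies. ∎

### 5.4. Canonicity at $\mathsf p'$

**Proposition 5.5.** *If $\mathcal H$ is minimal, then $\mathsf p'$ is not a non-canonical center of $(X',\frac1n\mathcal H)$. If $i=15$, the pair is canonical near $\mathsf p'$.*

*Proof.* We have $\lambda=b\operatorname{ord}_{E'}D\le1$ and
$$K_{Y'}+D_{Y'}=\varphi'^*(K_{X'}+D)+\tfrac{1-\lambda}bE'.$$
So it is enough to show that $(Y',D_{Y'})$ has no non-canonical center contained in $E'$.

In the situation of Lemma 5.3, we may assume by symmetry that $\lambda_-:=b\operatorname{ord}_{E'_-}D\le\lambda$. In the situation of Lemma 5.4, put $\hat\lambda=2\operatorname{ord}_{\hat E}D\le1$. We assume $\hat\lambda\le\lambda$ until Step 4.

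*Step 1: quotient points.* Lemma 5.2 covers all of them except in two cases.

The divisor $E'_-$ is centered at the vertex of $y_3$, and $\operatorname{ord}_{E'_-}\tau=1-b/c_3$. Its discrepancy over $Y'$ is therefore $1/c_3$, so it is the Kawamata divisor there. Moreover,
$$\operatorname{ord}_{E'_-}D_{Y'}=\frac{\lambda_--(1-b/c_3)\lambda}b\le\frac\lambda{c_3}\le\frac1{c_3}.$$

Similarly, $\hat E$ is centered at the vertex of $y_1$, and $\operatorname{ord}_{\hat E}\tau=\frac13$. So it is the Kawamata divisor there, and
$$\operatorname{ord}_{\hat E}D_{Y'}=\frac{\hat\lambda}2-\frac\lambda6\le\frac13.$$

By (K), the pair is canonical near all quotient points on $E'$.

*Step 2: curves.* A non-canonical curve $\Gamma\subset E'$ avoids the quotient points, so $S\cdot\Gamma\ge1$. It also appears in $D_{Y'}\cdot E'$ with coefficient greater than 1. This contradicts $S\cdot D_{Y'}\cdot E'=\lambda\delta<1$.

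*Step 3: nonsingular points.* Lemma 5.1 covers all of them except those in the following table. There, $l$ is a bound for (I) on $E'$. In the last two rows it comes from $x$, $y_3$ and a binomial in $y_1,y_2$.

| $(c_1,c_2,c_3)$ | point $\mathsf q$ | $l$ | $b$ | largest $A^3$ |
|---|---|---|---|---|
| $(2,3,5)$ | $x\neq0$ | 5 | 1 | $2/3$ |
| $(3,5,7)$, $\kappa=0$ | on $C$ | 15 | 1 | $3/14$ |
| $(3,4,5)$, $\kappa=0$ | on $C$ | 12 | 2 | $3/10$ |

Suppose that $\mathsf q$ is a non-canonical center. Then $1<\operatorname{mult}_{\mathsf q}D_{Y'}\le l\delta\lambda$.

Let $Z$ be the intersection of the proper transforms of $D_1$ and $D_2$. The divisors $\varphi'^*A$ and $B=-K_{Y'}=\varphi'^*A-\frac1bE'$ are nef. For an irreducible curve $\Gamma$, we have
$$\operatorname{mult}_{\mathsf q}\Gamma\le\begin{cases}E'\cdot\Gamma\le b\,\varphi'^*A\cdot\Gamma,&\text{if }\Gamma\not\subset E',\\ l\,B\cdot\Gamma,&\text{if }\Gamma\subset E'.\end{cases}$$
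Hence
$$\operatorname{mult}_{\mathsf q}Z\le bA^3+l\Bigl(A^3-\frac{\lambda^2\delta}b\Bigr)<(b+l)A^3-\frac1{bl\delta}.$$
In the three rows, the right side is at most $4$, $\frac{24}7$ and $\frac{21}5-\frac14$ respectively. This contradicts (C).

For $i=15$, Lemma 5.1 applies at every nonsingular point on $E'$. Together with Step 1, this gives canonicity near $E'$, and so near $\mathsf p'$.

*Step 4: the case $\hat\lambda>\lambda$.* We work on $\hat Y$ instead of $Y'$. It is a blowup as in Section 5.1, with weights $\frac12(1,2,3,3)$ and with $y_1$ as the coordinate of weight one. Its curve $C$ is $(y_3^2+y_2^3=0)$, and $\delta=\frac13$.

Away from the vertex $\mathsf o$ of $x$, the cone over $\hat E$ is smooth and the stabilizers are trivial. By Lemma 5.1, $D_{\hat Y}$ has multiplicity at most 1 at all these points.

Near $\mathsf o$, the variety $\hat Y$ is a hypersurface in $\mathbb A^4/\mu_3$. Its coordinates are $\hat\tau,y_1,y_2,y_3$, where $\hat\tau$ defines $\hat E$. Blow up $\mathsf o$ with weights $\frac13(1,4,5,6)$.

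The original coordinates then have orders $\frac12(1,3,4,5)$. So the new exceptional divisor is $E'$, and the chart $\hat\tau\neq0$ of the new blowup is the chart $x\neq0$ of $Y'$.

This blowup is again as in Section 5.1, with
$$b=3,\qquad d=12,\qquad\delta=\tfrac1{10},\qquad g=y_3^2+y_1^3,\qquad y_2^3\in G'.$$
In particular, $U$ is smooth along the exceptional divisor. Also,
$$3\operatorname{ord}_{E'}D_{\hat Y}=\tfrac12(3\lambda-\hat\lambda)\le1.$$

There are two quotient points. The point of index 2 satisfies (A). The vertex of $y_2$ has type $\frac15(1,4,1)$ and satisfies (B), with monomial $y_3^2$ and bound $\frac1{10}$. Lemma 5.1 covers the remaining points.

So $(\hat Y,D_{\hat Y})$ has no non-canonical center in $\hat E$. Since $\hat\lambda\le1$, this completes the proof. ∎

## 6. Excluding curves and nonsingular points

Let $\mathcal H$ be minimal.

**Proposition 6.1.** *No curve is a non-canonical center of $(X',\frac1n\mathcal H)$.*

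*Proof.* Suppose that $\gamma=\operatorname{mult}_\Gamma D>1$. Intersecting $D_1\cdot D_2$ with $A$ gives $\deg\Gamma<A^3$. By Proposition 4.1, $\Gamma$ avoids the quotient points, so $b\deg\Gamma$ is an integer. Table 1 shows that $bA^3\le1$ unless $i=15$.

So $i=15$ and $\deg\Gamma=1$. By Proposition 5.5, $\Gamma$ lies in the nonsingular locus. The set $(x=t=w=0)_{X'}$ consists of singular points, so $(x:t:w)$ maps $\Gamma$ isomorphically onto a line. Hence $\Gamma$ is cut out by equations of degrees 1, 2 and 3.

We use the test class of [CPR]. On the blowup of $\Gamma$, with exceptional divisor $N$, the class $3A-N$ is nef. But
$$(3A-N)\cdot(A-\gamma N)^2=\tfrac72-2\gamma-4\gamma^2<0,$$
a contradiction. ∎

**Proposition 6.2.** *No nonsingular point is a non-canonical center of $(X',\frac1n\mathcal H)$.*

*Proof.* By (C), it suffices to verify (I) on $X'$ with $lA^3\le4$. Order the coordinates as $x_0,\dots,x_4$, with degrees $a_0\le\dots\le a_4$. Let $x_k$ be the first one not vanishing at the point $\mathsf q$.

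If $k\le2$, binomials give $l=\max_m\operatorname{lcm}(a_k,a_m)$. By Table 1, $lA^3\le4$ except for No. 34 with $a_k=2$. In that case $z^2\in F'$, so the binomial involving $z$ can be omitted, and $l=2$ works.

Suppose that $\mathsf q\in\Lambda=(x_0=x_1=x_2=0)$. If $\Lambda\not\subset X'$, then $l=a_2$ works. Quasismoothness, or generality for $i\in J_2$, gives $\Lambda\not\subset X'$ with one exception: No. 67 with $t^2z\notin F'$.

In that case $\Lambda=(x=w=y=0)$, and $dF'=t^3dy+z^2d\ell$ along $\Lambda$. A general $S\in|A|$ is quasismooth along $\Lambda$ and has $K_S\sim0$. The curve $\Lambda$ passes through points of index 4 and 7, so on $S$ we have
$$\Lambda^2=-2+\tfrac34+\tfrac67=-\tfrac{11}{28}.$$

Write $D|_S=\gamma\Lambda+M$ with $\Lambda\not\subset M$. The functions $x,w$ are transversal coordinates at the generic point of $\Lambda$, and $S$ is general. So $\gamma=\operatorname{mult}_\Lambda D$, which is at most 1 by Proposition 6.1. Then
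$$M\cdot\Lambda=\tfrac1{28}+\tfrac{11}{28}\gamma<1.$$
By inversion of adjunction, $(S,\Lambda+M)$ is log canonical at $\mathsf q$. Hence so is $(S,D|_S)$, which contradicts (C). ∎

This proves Theorem 2.2, and so Theorem 1.2. Corollary 1.3 follows by combining it with [CM, IP, O1, O2, O3].

## 7. Special members with three Mori fiber structures

We prove Theorem 1.4. For families No. 6, 16, 18, 26, 44, put respectively
$$(a,b)=(1,1),\ (2,1),\ (1,2),\ (3,1),\ (3,2),$$
and put $c=a+b$. Let $f,h\in\mathbb C[x,y,t]$ be general of degrees $2c$ and $2c+b$. Define
$$X=(vt+zu+f=vu+yz^2+h=0)\subset\mathbb P(1_x,b_y,c_z,a_t,c_u,(b+c)_v).$$
This variety contains the curve $(x=y=t=u=0)$, which is excluded by the generality assumptions of [O1, O3].

The polynomial $h$ contains a power of $t$, except for No. 16, where $t^3\in f$ and $t^3x\in h$. In particular, $f(x,0,t)$ and $h(x,0,t)$ have no common nontrivial zero.

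**Lemma 7.1.** *$X$ is quasismooth.*

*Proof.* Where $(x,y)\ne0$, this follows from Bertini's theorem, since $b$ divides both degrees.

Where $t\neq0$, the cone is the hypersurface $t(yz^2+h)=u(zu+f)$. Bertini's theorem applies again, except along $(x=y=u=0)$ for No. 16. There the derivative with respect to $x$ is nonzero.

Where $x=y=t=0$, we have $zu=vu=0$. The differentials of the equations are
$$v\,dt+z\,du+u\,dz\qquad\text{and}\qquad v\,du+u\,dv+z^2dy.$$
They are independent unless $z=u=v=0$. ∎

So $X$ belongs to the stated family. Its equations have the form (1), so Proposition 2.1 gives a $\mathbb Q$-Fano hypersurface $X'$ birational to $X$.

The third model is an unprojection of the kind used in [BZ]. Put
$$z'=yz,\qquad v'=yv,\qquad s=(u^2-tz')/y.$$
These satisfy
$$\begin{gathered}v't+z'u+yf=0,\qquad v'u+z'^2+yh=0,\\ sy=u^2-tz',\qquad sz'=th-fu,\qquad sv'=fz'-uh.\end{gathered}\tag{2}$$
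The equations (2) are the five Pfaffians of the skew-symmetric matrix with upper triangle
$$\begin{pmatrix}s&f&u&t\\&h&z'&u\\&&v'&-z'\\&&&y\end{pmatrix}.$$
They define a graded ring $R''$ and a scheme
$$X''=\operatorname{Proj}R''\subset\mathbb P\bigl(1_x,b_y,a_t,c_u,(b+c)_{z'},(2b+c)_{v'},(a+c)_s\bigr).$$
If $R$ is the coordinate ring of $X$, then $R''[y^{-1}]=R[y^{-1}]$.

**Proposition 7.2.** *$X''$ is a quasismooth $\mathbb Q$-Fano 3-fold with anticanonical ring $R''$.*

*Proof. Factoriality.* Where $t\ne0$, eliminating $z'$ and $v'$ leaves the hypersurface
$$s(u^2-sy)+tfu-t^2h=0.\tag{3}$$
Its section by $y=0$ is integral of dimension 3. The locus $y=t=0$ is $(y=t=u=z'=sv'=0)$, which has dimension 2.

So the Pfaffian ideal has codimension 3. By the Buchsbaum–Eisenbud resolution, $R''$ is Gorenstein. Its canonical module is $R''(-1)$, because the weights sum to $6c+2b+1$ and half the sum of the five degrees is $6c+2b$.

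The ring $R''/(y)$ is Cohen–Macaulay, irreducible and generically reduced. So $y$ is a prime element. Since $R''[y^{-1}]$ is factorial, Nagata's criterion shows that $R''$ is factorial.

*Quasismoothness.* Only $y=0$ needs checking. If $t\ne0$, a singular point of (3) satisfies $u=0$, then $h=0$, and then $f=0$. This is impossible.

If $t=0$, then $u=z'=0$, and the differentials of (2) are
$$v'dt+f\,dy,\quad v'du+h\,dy,\quad s\,dy,\quad s\,dz'+f\,du-h\,dt,\quad s\,dv'+v'ds-f\,dz'+h\,du.$$
They have rank 3 if $v'\ne0$, if $s\neq0$, or if $(f,h)\ne(0,0)$. One of these conditions holds away from the origin.

*Singularities.* Where $y\neq0$, the singular points are those of $X$. Where $y=0$, the points with nontrivial stabilizer are:

* $\mathsf p_{v'}$, of type $\frac1{2b+c}(1,b,b+c)$;
* $\mathsf p_s$, of type $\frac1{a+c}(1,a,c)$;
* for No. 16 only, $\mathsf p_t$, of type $\frac12(1,1,1)$.

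All of them are terminal.

The $\mathbb C^*$-action on the cone is thus free in codimension one. Therefore $\operatorname{Cl}(X'')$ is generated by $\mathcal O(1)=-K_{X''}$, which proves the proposition. ∎

The $\mathbb Q$-Fano 3-folds $X'$, $X$ and $X''$ are birational to each other. Their anticanonical rings have 5, 6 and 7 minimal generators respectively, so no two of them are isomorphic. This proves Theorem 1.4. ∎

## 8. The tables

### Table 1. The families and the quotient points of $X'$

Recall that $X\subset\mathbb P(1,\alpha,\beta,a,a+b,\alpha+\beta)$, and that $X'\subset\mathbb P(1_x,\alpha_y,\beta_z,a_t,b_w)$ has degree $\alpha+\beta+a+b$. The last column gives the index of each quotient point and its treatment in Section 4.

| No. | $(\alpha,\beta,a,b)$ | $A^3$ | quotient points |
|---|---|---|---|
| 15 | (2,3,1,1) | 7/6 | 2, 3: Q |
| 25 | (3,4,1,1) | 3/4 | 4: Q |
| 27 | (2,3,3,1) | 1/2 | 2: S; 3: Q |
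| 32 | (3,5,1,1) | 2/3 | 3: T $(z^2)$ |
| 34 | (2,5,2,1) | 1/2 | 2: T $(z^2)$ |
| 35 | (2,3,4,1) | 5/12 | 2: S; 3, 4: Q |
| 39 | (2,5,3,1) | 11/30 | 2: S; 3, 5: Q |
| 40 | (4,5,1,2) | 3/10 | 5: Q |
| 43 | (3,5,2,2) | 1/5 | 2: §4.2; 5: Q |
| 46 | (3,4,3,2) | 1/6 | 3: T $(z^3)$ |
| 53 | (3,4,5,1) | 13/60 | 3: E; 4, 5: Q |
| 54 | (4,7,1,2) | 1/4 | 4: T $(z^2)$ |
| 56 | (3,7,2,2) | 1/6 | 2, 3: T $(z^2)$ |
| 58 | (3,4,5,2) | 7/60 | 3: §4.3; 4: E; 5: Q |
| 65 | (5,7,2,1) | 3/14 | 2: T ($y^3$, or $z^2\ell$ if $x_e=y$); 7: Q |
| 66 | (2,7,5,1) | 3/14 | 2: T ($t^3$, or $z^2\ell$ if $x_e=t$); 7: Q |
| 67 | (3,7,4,1) | 5/28 | 4: Q if $t^2z\in F'$, else T $(z^2\ell)$; 7: Q |
| 68 | (3,5,6,1) | 1/6 | 3: S; 6: Q |
| 70 | (4,7,3,2) | 2/21 | 3: T $(y^4)$; 7: Q |
| 72 | (5,8,2,1) | 1/5 | 2: S if $t^3y^2\in F'$, else T $(y^3\ell)$; 5: T $(z^2)$ |
| 73 | (3,8,4,1) | 1/6 | 3: T $(z^2)$; 4: Q |
| 79 | (5,9,4,2) | 1/18 | 2: S; 9: Q |
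| 80 | (4,9,5,2) | 1/18 | 9: Q |
| 81 | (5,6,7,2) | 1/21 | 6: E; 7: Q |
| 83 | (7,10,3,1) | 1/10 | 10: Q |

### Table 2. The exceptional divisor $E'$

The last column gives the index of each quotient point on $E'$, the case of Lemma 5.2 that applies, and the bound in that lemma. The points marked $*$ are treated in Section 5.3. The coefficients $\kappa,\nu_1,\nu_2$ may vanish, except that $\kappa\ne0$ for No. 46 by generality.

| No. | $(c_1,c_2,c_3);\,b$ | $g$ | $\delta$ | quotient points |
|---|---|---|---|---|
| 15 | (2,2,3); 1 | general | 1/2 | 2: A, 1/2 |
| 25, 27 | (2,3,4); 1 | general | 1/3 | 2: A, 1/2; 3: A, 1/3 |
| 32, 34, 35 | (2,3,5); 1 | general | 3/10 | 2: A, 1/2; 5: $*$ |
| 39 | (2,4,5); 1 | general | 1/4 | 2: A, 1/2; 4: A, 1/4 |
| 53 | (3,4,6); 1 | general | 1/6 | 2: A, 1/2; 3: A, 1/3 |
| 66 | (2,6,7); 1 | $y_3^2+y_1y_2^2+\nu_1y_1^4y_2+\nu_2y_1^7$ | 1/6 | 2: A, 1/2; 6: A, 1/6 |
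| 65, 67, 68 | (3,5,7); 1 | $y_3^2+\kappa y_1^3y_2$ | 2/15 | 3: A if $\kappa\ne0$, else B $(y_3^2)$, 1/3; 5: B $(y_3^2)$, 2/15 |
| 72, 73 | (3,5,8); 1 | $y_1^5+y_2^3$ | 1/8 | 8: $*$ |
| 83 | (4,7,10); 1 | $y_3^2+y_1^5$ | 1/14 | 2: A, 1/2; 7: B $(y_3^2)$, 1/14 |
| 40, 43, 46 | (3,4,5); 2 | $y_3^2+\kappa y_1^2y_2$ | 1/6 | 3: A, 1/6, if $\kappa\neq0$, else Lemma 5.4; 4: B $(y_3^2)$, 1/6 |
| 54, 56, 58 | (3,4,7); 2 | $y_1^4+y_2^3$ | 1/7 | 7: $*$ |
| 70 | (4,5,7); 2 | $y_3^2+y_1y_2^2$ | 1/10 | 4: B $(y_1y_2^2)$, 1/6; 5: A, 1/10 |
| 79, 81 | (5,6,9); 2 | $y_3^2+y_2^3$ | 1/15 | 3: A, 1/6; 5: B $(y_2^3)$, 3/20 |
| 80 | (4,7,9); 2 | $y_3^2+y_1y_2^2$ | 1/14 | 4: B $(y_3^2)$, 1/6; 7: A, 1/14 |
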